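\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Crit}{\mathcal C}
\newcommand{\I}{\mathrm i}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\tr}{tr}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Critical points and a two-point Suita inequality]{Quasiconformal motion of critical points of Green's function and a two-point Suita inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Green's function $G(z,\zeta)$ of an arbitrary plane domain satisfies
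$|\partial_z\partial_{\bar\zeta}\log G|\le k(G)\,|\partial_z\partial_\zeta\log G|$
for an explicit function $k<1$, with equality only when the domain is conformally a disk less a polar set. Suita's inequality between the Bergman kernel and the capacity is the limiting case $z\to\zeta$. As a consequence, the critical points of $G$ move quasiconformally with the pole, with the sharp dilatation bound $1/(\coth G-1/G)$, whatever the connectivity. The proof rests on a two-point maximum principle for a Monge--Amp\`ere equation. For domains of connectivity $g+1$ we also find the exact number of zeros of the Bergman and Schiffer kernels, which extends the Gustafsson--Sebbar dichotomy from the annulus to every $g$.
\end{abstract}

\subjclass[2020]{30C40, 30C62, 31A15, 35J96}
\keywords{Critical point, Green's function, Bergman kernel, Schiffer kernel, Suita inequality, quasiconformal mapping, Monge--Amp\`ere equation, two-point maximum principle}

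\maketitle
\tableofcontents

\section{Introduction}

This paper grew out of a question of B.~Gustafsson and A.~Sebbar \cite{GS}: how do the critical points of the Green's function $G(z,\zeta)$ of a plane domain $\Omega$ depend on the pole $\zeta$? In finite connectivity the critical points remain in a compact set (\cite{Solynin}, \cite{GS}), and they tend to zeros of the Bergman kernel when the pole tends to the boundary \cite{GS}. For the annulus, elliptic functions give the whole picture (\cite{SF}, \cite{GS}). In particular, apart from two circles, each point of an annulus is either a critical point or a zero of the Bergman kernel, and never both. Gustafsson and Sebbar point out that they know of nothing comparable in higher connectivity.

Our main result, Theorem~\ref{thm:main}, is an inequality valid in every plane domain which has a Green's function:
\begin{equation}\label{eq:main}
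\Big|\frac{\partial^2\log G}{\partial z\,\partial\bar\zeta}\Big|
\le k(G)\,\Big|\frac{\partial^2\log G}{\partial z\,\partial\zeta}\Big|,
\qquad k(t)=\frac{1-(1+2t)e^{-2t}}{2t-1+e^{-2t}}.
\end{equation}
Nothing is assumed about the boundary or the connectivity. Equality holds identically in the disk, and equality at one pair of points forces $\Omega$ to be conformally a disk less a polar set. Geometrically, \eqref{eq:main} is the sharp bound for the dilatation of the map $z\mapsto\partial_\zeta\log G(z,\zeta)$. That this map is injective is due to N.~Nadirashvili \cite{Nad}, who used it to embed the Martin compactification in the sphere.

When $z\to\zeta$, \eqref{eq:main} reduces to the inequality $c_\Omega^2\le\pi K$ between the capacity and the Bergman kernel. This was conjectured by N.~Suita \cite{Suita} and proved by Z.~B\l ocki \cite{Blocki}, and Q.~Guan and X.~Zhou \cite{GZ} settled the case of equality. Thus \eqref{eq:main} is a two-point form of Suita's inequality. Our proof of \eqref{eq:main} uses no $L^2$ estimates for $\bar\partial$. Unlike Suita's inequality, \eqref{eq:main} can fail on Riemann surfaces of positive genus.

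At a critical point, \eqref{eq:main} reads $|K|\le k(G)|L|$, where $L$ is the Schiffer kernel. Since $K/L$ is the Beltrami coefficient of the critical point as a function of the pole, critical points move quasiconformally, with a dilatation bounded in terms of the critical value alone. The bound is sharp (Theorem~\ref{thm:motion}).

In the last part of the paper we obtain the dichotomy in any finite connectivity $g+1$. The Bergman kernel $K(\cdot,a)$ has exactly $g-1$ zeros if $a$ is in the closure of the set of critical points, and exactly $g$ zeros otherwise. The zeros of $L$ are counted as well (Theorem~\ref{thm:zeros}). This part needs only the qualitative half of Theorem~\ref{thm:main}.

To prove \eqref{eq:main} we construct from $G$ a convex function whose Hessian has determinant $G^4$ and whose smallest eigenvalue measures the dilatation. We do not estimate this eigenvalue directly. We estimate the opening of the steepest paraboloid which touches the graph at a given point and stays below it everywhere. This device comes from the non-collapsing estimates of B.~Andrews \cite{Andrews}, S.~Brendle \cite{Brendle} and Andrews and M.~Langford \cite{AL}.

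\section{Generalities on the gradient map of a plane domain}

\subsection{The Green's function and the kernels}

Throughout, $\Omega\subset\C$ is a domain with nonpolar complement, and
$G(z,\zeta)=-\log|z-\zeta|+H(z,\zeta)$ is its Green's function. The capacity, the Bergman kernel and the Schiffer kernel are
$$
c_\Omega(\zeta)=e^{-H(\zeta,\zeta)},\qquad
K(z,\zeta)=-\frac2\pi G_{z\bar\zeta},\qquad
L(z,\zeta)=-\frac2\pi G_{z\zeta}.
$$
Subscripts denote derivatives. For these formulas see \cite{Bergman}; they extend to arbitrary $\Omega$ by exhaustion. The \emph{gradient map} with pole $\zeta$ is
$$
\Phi^\zeta(z)=\frac{2G_\zeta(z,\zeta)}{G(z,\zeta)},\qquad z\in\Omega\setminus\{\zeta\}.
$$
For a map $f$ with positive Jacobian,
$\dil f=(|f_z|+|f_{\bar z}|)/(|f_z|-|f_{\bar z}|)$ is the ratio of the singular values of $Df$. We put
$$
\Lambda(t)=\coth t-\frac1t\qquad(t>0).
$$
This function increases from $0$ to $1$, and
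\begin{equation}\label{eq:riccati}
\Lambda'=1-\Lambda^2-\frac{2\Lambda}{t}>0,\qquad k=\frac{1-\Lambda}{1+\Lambda}.
\end{equation}

\begin{ex}\label{ex:disk}
In the unit disk $\D$ we have $2G_\zeta(z,0)=1/z-\bar z$. With $1/z=e^{t+\I\phi}$ this gives $G=t$ and $\Phi^0=2e^{\I\phi}(\sinh t)/t$. The logarithmic derivative of $(\sinh t)/t$ is $\Lambda(t)$, so $\dil\Phi^0=1/\Lambda(G)$.
\end{ex}

\subsection{The two-point inequality}

A conformal change of variable multiplies $\Phi^\zeta$ by a constant, so its dilatation is conformally invariant. The disk turns out to be the worst case.

\begin{thm}\label{thm:main}
For every $\Omega$ and every $\zeta\in\Omega$, the map $\Phi^\zeta$ is injective, has positive Jacobian, and satisfies
\begin{equation}\label{eq:dil}
\dil\Phi^\zeta(z)\le\frac1{\Lambda(G(z,\zeta))}\qquad(z\ne\zeta).
\end{equation}
Equivalently, \eqref{eq:main} holds, that is,
\begin{equation}\label{eq:KL}
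|\pi GK+2G_zG_{\bar\zeta}|\le k(G)\,|\pi GL+2G_zG_\zeta|.
\end{equation}
The right member never vanishes. If $\Omega$ is conformally equivalent to $\D$ less a relatively closed polar set, equality holds for all $z\neq\zeta$. Otherwise the inequality is strict for all $z\neq\zeta$.
\end{thm}

The proof occupies the next two sections. Injectivity is Nadirashvili's result \cite{Nad}; a proof falls out along the way.

\begin{cor}
The kernels $K$ and $L$ have no common zero in $\Omega\times\Omega$.
\end{cor}

\begin{proof}
At such a zero the two moduli in \eqref{eq:KL} would be equal and nonzero, whereas $k<1$.
\end{proof}

\begin{ex}
Planarity is essential. Let $\omega=e^{2\pi\I/3}$. Multiplication by $\omega$ has three fixed points on the torus $\C/(\mathbb Z+\omega\mathbb Z)$. Remove a small disk centered at one of them, and let $z,\zeta$ be the other two. Invariance of $G$ gives $G_z=G_{z\zeta}=0$ at $(z,\zeta)$. As the disk shrinks, $K(z,\zeta)$ tends to the Bergman kernel of the torus, a nonzero constant. So \eqref{eq:KL} fails.
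\end{ex}

\begin{rem}
The gradient map solves $\operatorname{div}(G^2\nabla\Phi)=0$. Dilatation bounds for maps solving uniformly elliptic equations of this form are given by G.~Alessandrini and V.~Nesi \cite{AN}, with constants depending on the coefficients. Our coefficient vanishes at the boundary and is infinite at the pole.
\end{rem}

\section{A convex function attached to the Green's function}

\subsection{Replacing the boundary by absorption}

Fix $\zeta$ and let $\Omega^*\subset\PP$ be the image of $\Omega$ under $w=1/(z-\zeta)$. As functions of $w$ put $u_\Omega=G$ and $v_\Omega=2G_\zeta$. Then $u_\Omega-\log|w|$ and $v_\Omega-w$ are harmonic at infinity.

Call $V\in C^\infty(\C)$ \emph{admissible} if, for some $R$, it is positive for $|w|<R$ and zero for $|w|\ge R$. There are then unique smooth functions $u$ (real) and $v$ (complex) on $\C$ with
\begin{equation}\label{eq:uv}
\Delta u=Vu,\quad \Delta v=Vv,\qquad u=\log|w|+O(1),\quad v=w+O(1)\quad(w\to\infty).
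\end{equation}
Indeed, let $s$ be $\log|w|$ or $w$, multiplied by a cutoff function which is $0$ for $|w|\le R$ and $1$ for $|w|\ge2R$. The solution is $s+h$, where $h\in H^1(\PP)$ solves the coercive problem
\begin{equation}\label{eq:weak}
\int(\nabla h\cdot\nabla\varphi+Vh\varphi)=\int\varphi\,\Delta s\qquad(\varphi\in H^1(\PP)).
\end{equation}

By the maximum principle $u>0$. Up to a constant, $u$ is the convolution of $\frac1{2\pi}\log|w|$ with $Vu$. Since $\Re\frac{w}{w-\xi}>0$ for $|\xi|<R\le|w|$, we get $\Re(wu_w)>0$ for $|w|\ge R$. Therefore
\begin{equation}\label{eq:strict}
V+|\nabla u|^2>0\quad\text{everywhere.}
\end{equation}

\begin{lem}\label{lem:approx}
There are admissible $V_n$, with a common $R$, such that $u_n-u_\Omega$ and $v_n-v_\Omega$ tend to zero in $C^1$ on compact subsets of $\Omega^*\setminus\{\infty\}$ and uniformly for $|w|\ge2R$.
\end{lem}

\begin{proof}
Exhaust $\Omega^*$ by smoothly bounded domains which all contain $\{|w|\ge R\}$. The regular parts of their Green's functions converge locally uniformly, with all derivatives in both variables. By a diagonal argument we may therefore assume that $\Omega^*$ is smoothly bounded.

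Let $E$ be its complement. Take smooth $\chi,\chi_0\ge0$ which are positive exactly in the interior of $E$ and in $\{|w|<R\}$ respectively, and let $V_n=n\chi+\chi_0/n$. Since $V_n\ge\chi$, the problems \eqref{eq:weak} are uniformly coercive. Thus the $h_n$ are bounded in $H^1(\PP)$ and $\int\chi|h_n|^2=O(1/n)$. Any weak limit $h$ vanishes on $E$, so lies in $H^1_0(\Omega^*)$, and $s+h$ is harmonic in $\Omega^*\setminus\{\infty\}$. Hence $s+h$ is $u_\Omega$ or $v_\Omega$. Interior estimates in $\Omega^*$ give the stated convergence.
\end{proof}

Until Section~\ref{sec:proof} we fix an admissible $V$ and write $\Phi=v/u$. By \eqref{eq:uv},
\begin{equation}\label{eq:div}
\operatorname{div}(u^2\nabla\Phi)=0.
\end{equation}

\begin{lem}\label{lem:diffeo}
$\Phi$ is a diffeomorphism of $\C$ onto $\C$ with positive Jacobian $J$.
\end{lem}

\begin{proof}
Let $f=\Re(e^{-\I\phi}\Phi)$ with $\phi$ real, and $W=uf_w$. Equation \eqref{eq:div} gives
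\begin{equation}\label{eq:vekua}
W_{\bar w}=-\frac{u_w}{u}\,\overline W.
\end{equation}
By the similarity principle \cite{Vekua}, $W$ is locally a holomorphic function times a continuous zero-free function. So its zeros are isolated and have positive index, unless $W\equiv0$. But $W\to e^{-\I\phi}/2$ at infinity, hence $W$ has no zeros. As $\phi$ is arbitrary, $J\ne0$. At infinity $u\Phi_w\to1$, $u\Phi_{\bar w}\to0$ and $\Phi\to\infty$. Thus $J>0$ and $\Phi$ is a covering map of $\C$, hence a diffeomorphism.
\end{proof}

\subsection{The Monge--Amp\`ere equation}

By \eqref{eq:div} there is a function $X:\C\to\C$, unique up to a constant, with
\begin{equation}\label{eq:X}
X_w=u^2\Phi_w,\qquad X_{\bar w}=-u^2\Phi_{\bar w}.
\end{equation}
In terms of real matrices this says $DX=u^2J\,(D\Phi)^{-T}$. We take $p=\Phi(w)\in\mathbb R^2$ as a new coordinate. The derivative of $X$ with respect to $p$ is
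$$
A=u^2J\,(D\Phi\,D\Phi^T)^{-1},
$$
which is symmetric and positive definite. Hence $X=\nabla\psi(p)$ for a smooth convex function $\psi$ on $\mathbb R^2$ with Hessian $A$. The eigenvalues of $A$ are
\begin{equation}\label{eq:eigen}
u^2/\dil\Phi\qquad\text{and}\qquad u^2\dil\Phi.
\end{equation}

Numerical subscripts on functions will denote derivatives in $p$. Put $l=\log u$, $(A^{ij})=A^{-1}$ and $\mathcal Dh=\sum A^{ij}h_{ij}$. The chain rule and \eqref{eq:div} give
$$
\operatorname{div}_w(u^2\nabla_wh)=u^4J\,\mathcal Dh,\qquad
|\nabla_wu|^2=u^4J\sum A^{ij}l_il_j .
$$
Since $\operatorname{div}_w(u^2\nabla_wl)=|\nabla_wu|^2+Vu^2$, we arrive at the system
\begin{equation}\label{eq:system}
\log\det A=4l,\qquad \mathcal Dl=\sum A^{ij}l_il_j+\nu,\qquad \nu=\frac{V}{u^2J}\ge0.
\end{equation}
By \eqref{eq:strict}, $\nu$ and $\nabla l$ never vanish together.

\begin{rem}
Where $V=0$, \eqref{eq:system} says that the Legendre transform of $\psi$ has an affine maximal graph (see \cite{TW}). The construction above is the classical one of such a surface from a harmonic conormal, here $(\Re v,\Im v,u)$.
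\end{rem}

For a differentiable function $f$ write $f[p,q]=f(q)-f(p)-\nabla f(p)\cdot(q-p)$. The quantity we shall estimate is
$$
\kappa(p)=\inf_{q\ne p}\frac{2\psi[p,q]}{|q-p|^2}.
$$
Letting $q\to p$ and using \eqref{eq:eigen} we see that
\begin{equation}\label{eq:kappadil}
\kappa\le u^2/\dil\Phi .
\end{equation}

\subsection{Behavior at the pole}

Let $\gamma=\lim_{w\to\infty}(u-\log|w|)$. Near infinity there is a conformal coordinate $Z\sim e^\gamma w$ with $u=\log|Z|$. In this coordinate
\begin{equation}\label{eq:expansion}
e^\gamma v=Z+\frac{\alpha}{Z}-\frac{\sigma}{\bar Z}+O(|Z|^{-2}),\qquad\alpha\in\C,\quad\sigma\in\mathbb R.
\end{equation}
To see that there is no constant term and that $\sigma$ is real, note that by \eqref{eq:uv} the forms $u\,{*dv}-v\,{*du}$ and $\bar v\,{*dv}-v\,{*d\bar v}$ are closed in $\C$, and integrate them over a large circle $|Z|=\mathrm{const}$.

By Lemma~\ref{lem:approx}, \eqref{eq:expansion} also holds for $u_\Omega,v_\Omega$, and the coefficients are the limits of those for $u_n,v_n$. The coefficient of $1/\bar w$ in $v_\Omega$ is $-\pi K(\zeta,\zeta)$, so
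\begin{equation}\label{eq:sigma}
\sigma_n\to\sigma_\Omega=\frac{\pi K(\zeta,\zeta)}{c_\Omega(\zeta)^2}.
\end{equation}

\begin{lem}\label{lem:pole}
Suppose that $|u-\log|w||$ and $|v-w|$ are at most $M_0$ for $|w|\ge2R$. There are $T_0$ and $C$, depending only on $R$ and $M_0$, such that
$$
\kappa\ge u^2-u+(2\sigma u^2-Cu)e^{-2u}\qquad\text{wherever }u\ge T_0.
$$
\end{lem}

\begin{proof}
All constants below depend only on $R$ and $M_0$. Since $u$ is subharmonic, the set where $u$ is large lies in the domain of $Z$. We replace $v$ by $e^\gamma v$. This multiplies $p$ and $X$ by the same constant and does not change $\kappa$ as a function of $w$. Integrating \eqref{eq:X} with the help of \eqref{eq:expansion}, and choosing the constant of integration suitably, we find
$$
X=(u-1)Z+(u+1)\Big(\frac\alpha Z+\frac\sigma{\bar Z}\Big)+O(u|Z|^{-2})
=(u^2-u)p+\frac{2\sigma}{\bar p}+O(|Z|^{-1}).
$$
Let $U(s)>1$ be defined for $s>e$ by $e^U/U=s$. Then $U(|p|)=u+O(|Z|^{-2})$. The remainder in \eqref{eq:expansion} is harmonic, so each of these error terms may be differentiated once in $Z$ or $\bar Z$, gaining a factor $|Z|^{-1}$.

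Put $B(s)=U^2-U+2\sigma s^{-2}$ for $s\ge s_0$ and $B(s)=B(s_0)$ for $s\le s_0$. Here $s_0$ is large, so that $B'(s)\ge1/s$ for $s>s_0$. Split
$$
\psi=\psi^0+\psi^1,\qquad \psi^0(p)=\int_0^{|p|}B(s)s\,ds.
$$
Then $\nabla\psi^1=X-B(|p|)p=O(|Z|^{-1})$. We have $|Z|\sim|p|\log|p|$, $p_Z\sim1/u$ and $p_{\bar Z}=O(u^{-2})$. By Lemma~\ref{lem:diffeo}, large values of $p$ are taken only for large $Z$. Thus, if $s_0$ is large enough,
\begin{equation}\label{eq:remainder}
|\nabla\psi^1|\le\frac{C}{|p|\log|p|},\qquad |D^2\psi^1|\le\frac C{|p|^2\log|p|}\qquad(|p|>s_0).
\end{equation}
By convexity, the maximum of $|\nabla\psi|$ on $|p|\le s_0$ is attained on the boundary. So $|\nabla\psi^1|\le C$ everywhere.

Now let $|p|$ be large. We have
$$
S:=\psi^0[p,q]-\tfrac12B(|p|)|q-p|^2=\int_{|p|}^{|q|}\big(B(s)-B(|p|)\big)s\,ds\ge0 .
$$
If $|q|<|p|/2$, then $S\ge|p|^2/C$ and $|\psi^1[p,q]|\le C|p|\le S$. If $|q|\ge|p|/2$, then
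$$
|\psi^1[p,q]|\le\frac{C|q-p|^2}{|p|^2\log|p|}.
$$
For $|q-p|\le|p|/2$ this is Taylor's formula with \eqref{eq:remainder}. For $|q-p|>|p|/2$, integrate the first bound in \eqref{eq:remainder} along a circular arc and a radial segment from $p$ to $q$, of total length at most $8|q-p|$.

Altogether $\kappa(p)\ge B(|p|)-C/(|p|^2\log|p|)$. Substituting $|p|=u^{-1}e^u(1+O(e^{-2u}))$ gives the lemma.
\end{proof}

In particular the smallest eigenvalue of $A$ tends to infinity with $|p|$. Now $\kappa(p)$ is the infimum, over $s\ge0$ and unit vectors $e$, of
\begin{equation}\label{eq:N}
2\int_0^1(1-t)\,A(p+tse)e\cdot e\,dt.
\end{equation}
This expression is positive and continuous, and tends to infinity with $s$, uniformly in $e$ and locally uniformly in $p$. So the infimum is attained, and $\kappa$ is positive and continuous.

\section{A two-point maximum principle}

\subsection{Comparison with the disk}

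The next proposition carries a lower bound for $\kappa$ from a neighborhood of the pole to the whole plane. The division into two cases, and the use of a reflection in the first, follow \cite{AL}.

\begin{prop}\label{prop:comparison}
Let $T,\tau_0>0$. If $\kappa\ge T^2\Lambda(\tau_0T)$ on $\{u\ge T\}$, then $\kappa\ge u^2\Lambda(\tau_0u)$ on $\{u\le T\}$.
\end{prop}

\begin{proof}
Suppose not. Then, for some $\tau_1<\tau_0$, we have $\kappa<u^2\Lambda(\tau_1u)$ at a point of the compact set $\{u\le T\}$. Choose $\theta>1$ with $\theta\Lambda(\tau_1T)<\Lambda(\tau_0T)$. Since $\kappa$ is positive and continuous, there is a largest $\tau\in(0,\tau_1)$ such that
$$
\kappa\ge\beta:=\theta u^2\Lambda(\tau u)\quad\text{on }\{u\le T\},
$$
and equality holds at some point $p_0$. Put $b=\kappa(p_0)=\beta(p_0)$. By the hypothesis and the choice of $\theta$, we have $u(p_0)<T$ and $b<u(p_0)^2$. For the same reasons, and since $\beta$ increases strictly with $u$,
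\begin{equation}\label{eq:order}
u(q)>u(p_0)\quad\text{implies}\quad\kappa(q)>b.
\end{equation}
For $p$ near $p_0$ and all $q$,
\begin{equation}\label{eq:Xi}
\Xi(p,q):=\psi[p,q]-\tfrac12\beta(p)|q-p|^2\ge0.
\end{equation}
Rotate the coordinates so that $A(p_0)$ is diagonal, with entries $a_1\le a_2$. Since $a_1\ge b$ and $a_1a_2=u^4$, both entries lie in $[b,u^4/b]$. From now on, quantities are evaluated at $p_0$ unless otherwise indicated.

Regard $\beta$ and $r=\Lambda(\tau u)$ as functions of $l$, and denote $d/dl$ by a dot. From \eqref{eq:riccati} we get $\dot r=\tau u(1-r^2)-2r>0$, and so
\begin{equation}\label{eq:dots}
\dot\beta=\theta\tau u^3(1-r^2),\qquad
\dot\beta-2\beta=\theta u^2\dot r>0,\qquad
3\dot\beta-\ddot\beta=2\theta\tau u^3r\dot r>0.
\end{equation}
By \eqref{eq:system},
\begin{equation}\label{eq:Dbeta}
\mathcal D\beta=(\dot\beta+\ddot\beta)\sum_i\frac{l_i^2}{a_i}+\dot\beta\nu.
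\end{equation}
Define
$$
\Theta(a)=4\dot\beta a-2\dot\beta^2-(\dot\beta+\ddot\beta)(a-b)
=(3\dot\beta-\ddot\beta)(a-b)-2\dot\beta(\dot\beta-2b).
$$
This increases with $a$, and \eqref{eq:dots} gives
$$
\Theta(a_i)\le\Theta(u^4/b)=2\tau u^5\dot r\,(1-\theta^2)<0.
$$
We shall prove that $l_i=0$ if $a_i=b$, and that
\begin{equation}\label{eq:goal}
\sum_{i:\,a_i>b}\frac{\Theta(a_i)\,l_i^2}{a_i(a_i-b)}\ge\dot\beta\nu .
\end{equation}
These two facts force $\nabla l=0$ and $\nu=0$, which contradicts \eqref{eq:strict}.

\medskip\noindent\emph{Case 1: $a_1>b$.}
The infimum of \eqref{eq:N} is then attained with $s>0$. So there is $q_0\ne p_0$ with $\Xi(p_0,q_0)=0$, and $(p_0,q_0)$ is a local minimum of $\Xi$. Let $d=q_0-p_0=(d_1,d_2)$. The vanishing of the first derivatives means that
\begin{equation}\label{eq:first}
\nabla\psi(q_0)-\nabla\psi(p_0)=bd,\qquad (a_i-b)d_i=-\tfrac12|d|^2\dot\beta l_i .
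\end{equation}
The first equation gives $\psi[p_0,q_0]+\psi[q_0,p_0]=b|d|^2$. Hence $\psi[q_0,p_0]=\frac12b|d|^2$ and $\kappa(q_0)\le b$. By \eqref{eq:order}, $u(q_0)\le u(p_0)$, that is,
\begin{equation}\label{eq:det}
\det A(q_0)\le\det A(p_0).
\end{equation}

Let $P=I-2dd^T/|d|^2$ be the reflection which reverses $d$. The second derivatives of $\Xi$ at $(p_0,q_0)$ are
\begin{align*}
\Xi_{p_ip_i}&=-\sum_j\psi_{iij}d_j+a_i-b+2\beta_id_i-\tfrac12|d|^2\beta_{ii},\\
\Xi_{p_iq_j}&=-(a_i-b)\delta_{ij}-\beta_id_j=-(a_i-b)P_{ij},\\
(\Xi_{q_iq_j})&=A(q_0)-bI,
\end{align*}
where \eqref{eq:first} was used in the second line. Let $e_1,e_2$ be the coordinate vectors, and put
$$
\tilde A=PA(q_0)P,\qquad \eta_i=a_i\tilde A^{-1}e_i,\qquad y_i=\eta_i\cdot e_i>0.
$$
The Hessian of $\Xi$ is nonnegative on the vector $(e_i,P\eta_i)$. Since $\tilde A\eta_i\cdot\eta_i=a_iy_i$ and $|\eta_i|\ge y_i$, this gives
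$$
\Xi_{p_ip_i}\ge2(a_i-b)y_i-a_iy_i+by_i^2\ge a_iy_i-b.
$$
The product of the diagonal entries of $\tilde A^{-1}$ is at least its determinant. So $y_1y_2\ge1$ by \eqref{eq:det}, whence $y_1+y_2\ge2$ and
$$
\sum_i\frac{\Xi_{p_ip_i}}{a_i}\ge2-b\tr A^{-1}.
$$
Differentiation of $\log\det A=4l$ gives $\sum_i\psi_{iij}/a_i=4l_j$. The last inequality therefore becomes
$$
-4\sum_il_id_i+2\dot\beta\sum_i\frac{l_id_i}{a_i}-\tfrac12|d|^2\mathcal D\beta\ge0.
$$
Insert $d_i$ from \eqref{eq:first} and $\mathcal D\beta$ from \eqref{eq:Dbeta}, and divide by $\frac12|d|^2$. The result is \eqref{eq:goal}.

\medskip\noindent\emph{Case 2: $a_1=b$.}
Then $a:=a_2=u^4/b>b$. Translate so that $p_0=0$. From $\Xi(0,(s,0))\ge0$ we get $\psi_{111}=0$. The function $\psi_{11}-\beta$ is nonnegative near $0$ and vanishes at $0$, so
$$
\beta_1=0,\qquad \psi_{112}=\beta_2,\qquad\psi_{1122}\ge\beta_{22}.
$$
Thus $l_1=0$, as claimed, and $\beta_{11}=\dot\beta l_{11}$. Differentiating $\log\det A=4l$ once in the first variable gives $\psi_{122}=0$. Differentiating twice gives
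$$
\frac{\psi_{1111}}b+\frac{\psi_{1122}}a-\frac{2\beta_2^2}{ab}=\frac{4\beta_{11}}{\dot\beta}.
$$
Since $\psi_{1122}/a\ge\beta_{22}/a=\mathcal D\beta-\beta_{11}/b$, it follows that
\begin{equation}\label{eq:fourth}
\psi_{1111}-\Big(1+\frac{4b}{\dot\beta}\Big)\beta_{11}-\frac{2\beta_2^2}a+b\,\mathcal D\beta\le0.
\end{equation}

We next extract two lower bounds for $\psi_{1111}$ from \eqref{eq:Xi}. With $q=(s,0)$ and any real $y$, Taylor expansion gives
\begin{align*}
0&\le\Xi(q,-q)+\Xi(-q,q)=\big(\tfrac23\psi_{1111}-2\beta_{11}\big)s^4+O(s^5),\\
0&\le\Xi(0,(s,ys^2))=\big(\tfrac12(a-b)y^2+\tfrac12\beta_2y+\tfrac1{24}\psi_{1111}\big)s^4+O(s^5).
\end{align*}
Hence
$$
\psi_{1111}\ge3\beta_{11},\qquad\psi_{1111}\ge\frac{3\beta_2^2}{a-b}.
$$
Average these with the weights $\frac13(1+4b/\dot\beta)$ and $\frac13(2-4b/\dot\beta)$, which are positive by \eqref{eq:dots}, and insert the result in \eqref{eq:fourth}. We obtain
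$$
\Big(2-\frac{4b}{\dot\beta}\Big)\frac{\beta_2^2}{a-b}-\frac{2\beta_2^2}a+b\,\mathcal D\beta\le0 .
$$
By $\beta_2=\dot\beta l_2$ and \eqref{eq:Dbeta}, the left member equals
$b\big(\dot\beta\nu-\Theta(a)l_2^2/(a(a-b))\big)$. This is \eqref{eq:goal} again.
\end{proof}

\subsection{Proof of the two-point inequality}\label{sec:proof}

Let $V$ be admissible and $0<\tau<1$. For large $T$, Lemma~\ref{lem:pole} gives $\kappa\ge T^2-T-1$ on $\{u\ge T\}$, while $T^2\Lambda(\tau T)=T^2-T/\tau+o(1)$. So Proposition~\ref{prop:comparison} applies for all large $T$. Letting $T\to\infty$ and then $\tau\to1$, we get
$$
\kappa\ge u^2\Lambda(u)\quad\text{everywhere.}
$$
By \eqref{eq:kappadil}, $\dil\Phi\le1/\Lambda(u)$, that is, $|\Phi_{\bar w}|\le k(u)|\Phi_w|$. Apply this to the $V_n$ of Lemma~\ref{lem:approx} and let $n\to\infty$. This proves \eqref{eq:main}, and \eqref{eq:KL} is \eqref{eq:main} multiplied by $2G^2$.

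For each $\phi$, the function $W$ formed from $u_\Omega,v_\Omega$ as in Lemma~\ref{lem:diffeo} solves \eqref{eq:vekua} and has a nonzero limit at infinity. A zero of it would therefore have positive index, which is impossible for a locally uniform limit of zero-free functions. So the Jacobian of $\Phi^\zeta$ does not vanish. By \eqref{eq:main} it is positive, the right member of \eqref{eq:KL} is nonzero, and \eqref{eq:dil} holds. If $\Phi^\zeta$ took the same value at two points, then for large $n$ the map $v_n/u_n$ would take that value near both of them, contrary to Lemma~\ref{lem:diffeo}. So $\Phi^\zeta$ is injective.

It remains to discuss equality. Removing a closed polar set does not change the Green's function. By Example~\ref{ex:disk} and conformal invariance, equality holds throughout if $\Omega$ is conformally a disk less such a set.

For every other $\Omega$, Guan and Zhou \cite[Section~3.1]{GZ} proved that $\pi K(\zeta,\zeta)>c_\Omega(\zeta)^2$ at every point. Thus $\sigma_\Omega>1$ in \eqref{eq:sigma}. Fix $\sigma'\in(1,\sigma_\Omega)$. The constants in Lemma~\ref{lem:pole} can be taken the same for all $V_n$. So there is $T_1$ such that, for all large $n$,
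$$
\kappa_n\ge m(u_n)\quad\text{on }\{u_n\ge T_1\},\qquad m(t)=t^2-t+2\sigma't^2e^{-2t}.
$$
Since $t^2\Lambda(t)=t^2-t+2t^2e^{-2t}+O(t^2e^{-4t})$, we may assume that $m$ is increasing and $m(t)>t^2\Lambda(t)$ for $t\ge T_1$. Given $z$, choose $T>\max\{T_1,G(z,\zeta)\}$ and then $\tau>1$ with $T^2\Lambda(\tau T)\le m(T)$. Proposition~\ref{prop:comparison} gives $\kappa_n\ge u_n^2\Lambda(\tau u_n)$ on $\{u_n\le T\}$. In the limit,
$$
\dil\Phi^\zeta(z)\le\frac1{\Lambda(\tau G(z,\zeta))}<\frac1{\Lambda(G(z,\zeta))}.
$$
This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The diagonal limit}

The theorem of Guan and Zhou was used only for strictness. The inequality \eqref{eq:main} itself contains B\l ocki's theorem, as we now check.

\begin{cor}[B\l ocki \cite{Blocki}]
$c_\Omega(\zeta)^2\le\pi K(\zeta,\zeta)$ for all $\zeta\in\Omega$.
\end{cor}

\begin{proof}
With $u=G$ and $\Phi=e^\gamma\Phi^\zeta$, the expansion \eqref{eq:expansion} gives, as $z\to\zeta$,
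\begin{align*}
2u^2|\Phi_Z|&=(2u-1)\big(1+O(e^{-2u})\big),\\
2u^2|\Phi_{\bar Z}|&=1-2\sigma_\Omega ue^{-2u}+O(e^{-2u}).
\end{align*}
Hence
$$
|\Phi_{\bar Z}/\Phi_Z|=k(u)\big(1-2(\sigma_\Omega-1)ue^{-2u}+O(e^{-2u})\big),
$$
and \eqref{eq:main} forces $\sigma_\Omega\ge1$.
\end{proof}

\section{The motion of critical points}

\subsection{The pole as a function of the critical point}

Let $\Crit$ be the set of all $z\in\Omega$ such that $G_z(z,\zeta)=0$ for some $\zeta\in\Omega\setminus\{z\}$. By the symmetry of $G$, this equation can be written $\Phi^z(\zeta)=0$. The multiplicity of a critical point is its order as a zero of $G_z(\cdot,\zeta)$.

\begin{thm}\label{thm:motion}
Let $\Omega$ be any plane domain with a Green's function.
\begin{itemize}
\item[(i)] The set $\Crit$ is open. Each $z\in\Crit$ is critical for exactly one pole $\zeta=\Pi(z)$, and $\Pi:\Crit\to\Omega$ is real analytic. Its local degree at $z$ is the multiplicity of the critical point.
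\item[(ii)] With $G=G(z,\Pi(z))$ the critical value,
\begin{equation}\label{eq:beltrami}
|\Pi_{\bar z}|\le k(G)\,|\Pi_z| .
\end{equation}
Thus a simple critical point is, locally, a sense-preserving quasiconformal function of the pole, with dilatation at most $1/(\coth G-1/G)$.
\item[(iii)] If a continuous function can replace $k$ in \eqref{eq:beltrami} for all annuli, then it is nowhere smaller than $k$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, $\Phi^z$ is injective with nonzero Jacobian. So $\Pi$ is well defined, and the implicit function theorem shows that $\Crit$ is open and $\Pi$ is real analytic. At $(z,\Pi(z))$, \eqref{eq:KL} reads
$$
|K|\le k(G)|L|,\qquad L\ne0.
$$
Differentiating $G_z(z,\Pi(z))=0$ gives
$$
G_{zz}\,dz=\frac\pi2\,(L\,d\Pi+K\,d\bar\Pi),\qquad
d\Pi=\frac2\pi\,\frac{\bar LG_{zz}\,dz-K\overline{G_{zz}}\,d\bar z}{|L|^2-|K|^2}.
$$
This proves (ii). If $z_0$ has multiplicity $j$ and $\delta=\Pi(z)-\Pi(z_0)$, Taylor expansion of the same equation gives $L\delta+K\bar\delta=(c+o(1))(z-z_0)^j$ with $c\ne0$. As $|K|<|L|$, the local degree is $j$. Part (iii) is proved in the next subsection.
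\end{proof}

\begin{rem}
If $\Omega$ has $g+1\ge2$ boundary components, none of them a point, then $G(\cdot,\zeta)$ has exactly $g$ critical points counted with multiplicity (see \cite[Section~2.1]{GS}). They depend continuously on $\zeta$ by Hurwitz' theorem. In this case $\Pi$ is therefore a $g$-sheeted branched covering of $\Omega$.
\end{rem}

\subsection{Annuli with a small hole}

Let $\Omega=\{\varepsilon<|z|<1\}$ and $N=\log(1/\varepsilon)$, and fix $t>0$. For $\zeta$ near $e^{-t}$ the maximum principle gives, as $\varepsilon\to0$,
$$
G(z,\zeta)=\log\Big|\frac{1-z\bar\zeta}{z-\zeta}\Big|-\frac{\log|z|\,\log|\zeta|}N+O(\varepsilon).
$$
The error is harmonic in each variable. Where $|z|$ is comparable to $1/N$, its contributions to $G_z$, $K$ and $L$ are therefore $O(N\varepsilon)$. For such $z$, and $\zeta=e^{-t}$,
$$
2G_z=2\sinh t+\frac t{Nz}+o(1).
$$
By Rouch\'e's theorem there is a simple critical point with $Nz\to-t/(2\sinh t)$. At this point
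$$
G\to t,\qquad \pi K\to1-\frac{e^t\sinh t}t,\qquad\pi L\to e^{2t}-\frac{e^t\sinh t}t .
$$
Hence $|\Pi_{\bar z}/\Pi_z|=|K/L|\to k(t)$, which proves (iii).

\section{Zeros of the Bergman and Schiffer kernels}

In this section $\Omega$ has $g+1\ge2$ boundary components, none of them a point. By conformal invariance we may assume that it is bounded and that its boundary consists of analytic Jordan curves. The closure $\overline\Crit$ is then a compact subset of $\Omega$ (\cite{Solynin}, \cite[Theorem~3.1]{GS}).

\subsection{The gradient map on the boundary}

Fix $a\in\Omega$. The Martin kernel $M(x,\xi)=G(x,\xi)/G(a,\xi)$ extends real analytically in $\xi$ across $\partial\Omega$, where it is a quotient of Poisson kernels. We have
$$
M(a,\xi)=1,\qquad \Phi^a(\xi)=2M_x(a,\xi),
$$
so $\Phi^a$ extends as well. The following lemma uses the nodal domain argument which underlies \cite{Nad}.

\begin{lem}\label{lem:boundary}
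The map $\Phi^a$ is injective on $\overline\Omega\setminus\{a\}$, and its derivative along $\partial\Omega$ never vanishes. It has a zero in $\Omega$ if and only if $a\in\Crit$, and a zero on $\partial\Omega$ if and only if $a\in\partial\Crit$.
\end{lem}

\begin{proof}
Suppose that a function $h$ on $\Omega$ is harmonic and nonconstant near $a$, that $h(a)=0$, and that $\{h>0\}$ and $\{h<0\}$ are open and connected. Then $\nabla h(a)\ne0$. Otherwise at least four sectors of alternating sign would meet at $a$, and a Jordan curve in $\{h>0\}\cup\{a\}$ through two positive sectors would separate two negative ones.

First take $h=M(\cdot,\xi)-M(\cdot,\eta)$ with $\xi\ne\eta$. It is positive in a disk or half-disk about $\xi$, negative in one about $\eta$, and zero on $\partial\Omega\setminus\{\xi,\eta\}$. By the maximum principle, each component of $\{h>0\}$ contains the first of these neighborhoods, and each component of $\{h<0\}$ the second. Thus $\nabla h(a)\ne0$, that is, $\Phi^a(\xi)\ne\Phi^a(\eta)$.

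Next let $h$ be the derivative of $M(\cdot,\xi)$ with respect to $\xi$ along $\partial\Omega$. It vanishes at $a$ and on $\partial\Omega\setminus\{\xi\}$. Near $\xi$ it is the imaginary part of a meromorphic function which is real on $\partial\Omega$ and has a double pole at $\xi$. In a suitable coordinate $t$, in which $\Omega$ is locally the upper half-plane, $h=\pm\Im t^{-2}$. So there is exactly one sector of each sign at $\xi$, and $\nabla h(a)\ne0$ as before.

The statement about zeros in $\Omega$ is the definition of $\Crit$. Suppose $a_n\in\Crit$ tends to $a$. A subsequence of $\Pi(a_n)$ tends to some $\xi\in\overline\Omega$, and $\xi\neq a$ because of the pole of $G_z$. By continuity $\Phi^a(\xi)=0$. Conversely, suppose $\Phi^a(\xi)=0$ with $\xi\in\partial\Omega$, and let $\xi_n\to\xi$ from inside. By Hurwitz' theorem the functions $M_x(\cdot,\xi_n)$ have zeros tending to $a$ (compare \cite[Corollary~3.3]{GS}). Thus $\Phi^a$ has a zero in $\overline\Omega$ exactly when $a\in\overline\Crit$. Injectivity finishes the proof.
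\end{proof}

\subsection{The dichotomy in any finite connectivity}

It is classical that $K(\cdot,a)$ and $L(\cdot,a)$ combine into a differential with $2g$ zeros on the Schottky double. N.~Suita and A.~Yamada \cite{SY} showed that $K(\cdot,a)$ has $g$ of them for suitable $a$. That $L(\cdot,a)$ always has at least one follows from the $L$-conjecture, proved in \cite[Theorem~3.2]{GZ}. How the zeros are shared in general is left open in \cite[Remark~9.2]{GS}. The answer is as follows.

\begin{thm}\label{thm:zeros}
The numbers of zeros in $\Omega$, counted with multiplicity, are
$$
\begin{array}{l|c|c}
 & K(\cdot,a) & L(\cdot,a)\\ \hline
a\in\Crit & g-1 & g+1\\
a\in\partial\Crit & g-1 & g\\
a\in\Omega\setminus\overline\Crit & g & g
\end{array}
$$
For analytic $\partial\Omega$, both kernels are zero-free on $\partial\Omega$ in the first and third cases. In the second case each has exactly one zero on $\partial\Omega$; it is simple and is the same for both.
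\end{thm}

\begin{proof}
Let $u=G(\cdot,a)$, $v=2G_\zeta(\cdot,a)$ and $\Phi=\Phi^a=v/u$. Then $v_z=-\pi L(\cdot,a)$ and $(\bar v)_z=-\pi K(\cdot,a)$. For $\mu\in\C$ the functions
$$
f_\mu=(z-a)^2(v_z-\mu u_z),\qquad \tilde f_\mu=(z-a)\big((\bar v)_z-\bar\mu u_z\big)
$$
are holomorphic near $\overline\Omega$. On $\partial\Omega$ we have $u=0$ and $u_z\ne0$, so there
\begin{equation}\label{eq:boundaryvalues}
f_\mu=(z-a)^2(\Phi-\mu)u_z,\qquad\tilde f_\mu=(z-a)\overline{(\Phi-\mu)}\,u_z .
\end{equation}

Let $\mu\notin\Phi(\partial\Omega)$. Put $\epsilon(\mu)=1$ if $\Phi$ takes the value $\mu$ in $\Omega$, and $\epsilon(\mu)=0$ otherwise. By Theorem~\ref{thm:main}, $\Phi-\mu$ has $\epsilon(\mu)$ zeros, of index $1$. At $a$ it has index $-1$, since $\Phi\sim1/((z-a)u)$. So its winding number along $\partial\Omega$ is $\epsilon(\mu)-1$. The function $u_z$ has $g$ zeros and one pole, so its winding number is $g-1$. By \eqref{eq:boundaryvalues} and the argument principle,
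\begin{equation}\label{eq:count}
f_\mu\text{ has }g+\epsilon(\mu)\text{ zeros in }\Omega,\qquad
\tilde f_\mu\text{ has }g+1-\epsilon(\mu)\text{ zeros in }\Omega.
\end{equation}
The zeros of $f_0$ are those of $L(\cdot,a)$, and $\tilde f_0$ has one more zero than $K(\cdot,a)$. For $a\notin\partial\Crit$ we may take $\mu=0$ by Lemma~\ref{lem:boundary}, and the first and third cases follow.

Let $a\in\partial\Crit$. By Lemma~\ref{lem:boundary} and \eqref{eq:boundaryvalues}, $f_0$ and $\tilde f_0$ vanish at exactly one point $\xi\in\partial\Omega$, to first order. The function $v_z/u_z$ is conformal near $\xi$ and equals $\Phi$ on $\partial\Omega$. So for small $\mu$, $f_\mu$ has exactly one zero near $\xi$. This zero lies inside or outside $\Omega$ according to the side of the curve $\Phi(\partial\Omega)$ on which $\mu$ lies. If $f_0$ has $n$ zeros in $\Omega$, Hurwitz' theorem now shows that both $n$ and $n+1$ occur as counts for $f_\mu$ in \eqref{eq:count}. Hence $n=g$. The same argument, applied to $(\bar v)_z/u_z$, shows that $\tilde f_0$ has $g$ zeros in $\Omega$.
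\end{proof}

\begin{cor}
The domain $\Omega$ splits into three disjoint parts: the open set $\Crit$ of critical points of the Green's function, its boundary $\partial\Crit$, and the set of points $a$ for which $K(\cdot,a)$ has $g$ zeros.
\end{cor}

For $g=1$ the third part is, by the symmetry of $K$, the set of all zeros of the Bergman kernel. This is the dichotomy of \cite[Corollary~6.2]{GS}.

\section{Glossary of notations}

\begin{itemize}
\item $\D$, $\PP$: the unit disk and the Riemann sphere.
\item $G$, $c_\Omega$, $K$, $L$: Green's function, capacity, Bergman and Schiffer kernels.
\item $\Phi^\zeta=2G_\zeta/G$: the gradient map; $\dil$: dilatation.
\item $\Lambda(t)=\coth t-1/t$ and $k=(1-\Lambda)/(1+\Lambda)$.
\item $V$: an admissible absorption coefficient; $u$, $v$: the counterparts of $G$ and $2G_\zeta$ for $\Delta-V$.
\item $\psi$: the convex function of $p=v/u$; $A$: its Hessian; $l=\log u$; $\mathcal D=\sum A^{ij}\partial_i\partial_j$.
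\item $\kappa$: the opening of the steepest paraboloid supporting $\psi$ at a point.
\item $\Crit$: the set of all critical points; $\Pi(z)$: the pole for which $z$ is critical.
\item $M(x,\xi)$: the Martin kernel.
\end{itemize}

\end{document}
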